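\documentclass[11pt,twoside,a4paper]{article}
\usepackage{a4,times}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\prt}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Div}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\title{\bf{\Large{The optimal dimension estimate for Rayleigh-B\'enard convection with an imperfectly conducting plate}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents
\begin{abstract}
\noindent We determine how the dimension of the Rayleigh-B\'enard attractor grows with the Rayleigh number $R$, when at least one of the two rigid plates has finite Biot number (fixed heat flux included). The exact order per unit volume is $R^{1/2}$ in the plane, and $R^{3/4}$ in space at infinite Prandtl number. For two perfectly conducting plates, we lower the planar bound of \cite{FMT} from $R$ to $R^{3/4}$.
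\end{abstract}

\section{Introduction}

Let $\Om=(\R/\Gamma\Z)^{d-1}\times(0,1)$, $d\in\{2,3\}$, be a layer of aspect ratio $\Gamma\geq1$, with vertical coordinate $z=x_d$. A fluid that fills $\Om$ and is heated from below has velocity $u$ and temperature $T=1-z+\theta$ governed by the Boussinesq system
\begin{align}\label{RB}
 \begin{split}
 \sigma^{-1}(\prt_tu+u\cdot\nabla u)+\nabla p&=\Delta u+R\,\theta e_d,\qquad\Div u=0,\\
 \prt_t\theta+u\cdot\nabla\theta&=\Delta\theta+u_d.
 \end{split}
\end{align}
Here $\sigma$ is the Prandtl number, and $R\geq1$ is the Rayleigh number built on the temperature gradient of the state of rest. The plates are rigid and obey Newton's law of cooling (see \cite{SGJ}, \cite{Wi}):
\begin{align}\label{BC}
 u=0,\qquad\prt_\nu\theta+\eta_i\theta=0\qquad\mbox{on }\{z=i\},\quad i=0,1,
\end{align}
where $\nu$ is the outer normal and $\eta_0,\eta_1\in[0,\infty]$ are the Biot numbers. The value $\eta_i=0$ prescribes the heat flux, while $\eta_i=\infty$ stands for a perfect conductor, $\theta=0$. We set
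\[
 \eta:=\min\{\eta_0,\eta_1\},
\]
and consider two globally well posed cases:
\[
 \mbox{(A)}\quad d=2,\ \ 0<\sigma<\infty;\qquad\qquad\mbox{(B)}\quad d=3,\ \ \sigma=\infty.
\]
In both there is a compact global attractor $\A$. Its Hausdorff and fractal dimensions, $\dim_H\A\leq\dim_F\A$, measure the number of degrees of freedom of the convection. The problem is to find their order of growth as $R\to\infty$.

\smallskip

A prediction comes from the energy balance. For a functional $F$ of the solution, write\footnote{Throughout, $|\Om|=\Gamma^{d-1}$ is the volume of $\Om$, and $\|\cdot\|$, $(\cdot,\cdot)$ are the norm and the inner product of $L^2(\Om)$.}
\[
 \langle F\rangle:=\limsup_{t\to\infty}\,\sup\frac{1}{t|\Om|}\int_0^tF~\dd s,
\]
where the supremum runs over all trajectories in $\A$. Then $J:=\langle(u_d,\theta)\rangle$ is the largest mean convective heat flux, and the first equation in \eqref{RB} gives
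\begin{align}\label{viscous}
 \big\langle\|\nabla u\|^2\big\rangle=RJ.
\end{align}
Up to a factor depending on $\sigma$, the dissipation length is therefore $(RJ)^{-1/4}$. The count of Landau and Lifshitz, which also underlies the resolution criterion of \cite{Gr}, suggests
\begin{align}\label{LL}
 |\Om|\,(RJ)^{d/4}
\end{align}
degrees of freedom. If the heat flux is prescribed and a fixed fraction of it is carried by convection, this number is of order $|\Om|R^{d/4}$.

The classical rigorous estimate is much larger. In case (A) with $\eta=\infty$, Foias, Manley and Temam \cite{FMT} (see also \cite[Chapter VI]{Te}) proved that
\begin{align}\label{FMT}
 \dim_F\A\leq C(\sigma)\,|\Om|\,R.
\end{align}
Linear growth was also observed in three-dimensional simulations at moderate $R$; see \cite{SD} and the discussion in \cite{KP}. For the planar Navier-Stokes equations, upper and lower bounds with the same exponent are known on tori, for specially chosen forces (see \cite{CFT2}, \cite{Liu}, \cite{Zi}). We know of no such pair of bounds for \eqref{RB}.

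\smallskip

We show here that $d/4$ is the correct exponent unless both plates are perfect conductors. In that remaining case we improve on \eqref{FMT}.

\begin{theorem}\label{main} There exist absolute constants $c,R_0>0$ such that the following holds in cases {\rm(A)} and {\rm(B)}, for all $\Gamma\geq1$ and $R\geq R_0$. If $\eta<\infty$, then
\begin{align}\label{sharp}
 c\,|\Om|\,R^{d/4}\leq\dim_H\A\leq\dim_F\A\leq C(\sigma,\eta)\,|\Om|\,R^{d/4}.
\end{align}
If $\eta=\infty$, then the lower bound in \eqref{sharp} still holds, and
\begin{align}\label{perfect}
 \dim_F\A\leq
 \begin{cases}
  C(\sigma)\,|\Om|\,R^{3/4}&\mbox{in case {\rm(A)}},\\
  C\,|\Om|\,R^{7/8}(\log\log R)^{1/8}&\mbox{in case {\rm(B)}}.
 \end{cases}
\end{align}
\end{theorem}

No constant depends on $\Gamma$, so \eqref{sharp} is optimal in the aspect ratio too. We do not determine the exact exponent for $\eta=\infty$, nor the sharp dependence on $\sigma$.

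The lower bound follows from counting the unstable modes of the state of rest, as in \cite{BV}. For the upper bounds we use the trace formula of \cite{CFT1} and express the outcome through mean dissipation rates, as Doering and Wang \cite{DW} did for shear flows. With $M:=1+J$, we prove
\begin{align}\label{key 3d}
 \dim_F\A\leq C\,|\Om|\,R^{3/4}M^{3/8}
\end{align}
in case (B) (see \S\ref{sec:3d}), and
\begin{align}\label{key 2d}
 \dim_F\A\leq C\,|\Om|\,R^{1/2}\bigg(\frac{M^{1/2}\log(2+\sigma)+M/\sigma}{\min\{1,\sigma\}}\bigg)^{1/2}
\end{align}
in case (A) (see \S\ref{sec:2d}). Here $C$ is absolute and the Biot numbers are arbitrary. In particular, \eqref{key 3d} shows that whenever $J$ is large, the count \eqref{LL} overestimates the dimension in case (B) by a factor of order at least $J^{3/8}$.

The term to be controlled in the trace formula is the one that couples temperature perturbations $\phi_j$ to velocity perturbations $y_j$. It involves the mixed density $\sum_j\phi_jy_j$. The Cauchy-Schwarz inequality in $j$, followed by a uniform bound on $\sum_j|y_j|^2$ as in \cite{Li}, leads in case (B) only to the exponent $6/7$. We reach $3/4$ by separating the low Stokes frequencies of $y_j$, for which the orthogonality of the $\phi_j$ forces cancellation in the sum. In the plane the same separation reduces the cost of a large Prandtl number to a logarithm.

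For the attractor between stress-free plates, see \cite{MZ} and \cite{CJTW}. The limit $\sigma\to\infty$ is studied in \cite{Wa}.

\section{Preliminary estimates}
\subsection{Upper estimates on the dissipation rates}
\textbf{Notation.} The letters $c$, $C$ denote positive absolute constants. We write $H$ for the $L^2$-closure of the divergence free fields in $C_c^\infty(\Om;\R^d)$, $\PP$ for the orthogonal projection onto $H$, and $A=-\PP\Delta$ for the no-slip Stokes operator. The thermal boundary conditions are encoded in the form
\[
 a(\phi,\psi):=\int_\Om\nabla\phi\cdot\nabla\psi~\dd x+\sum_{i:\,\eta_i<\infty}\eta_i\int_{\{z=i\}}\phi\psi,
 \qquad a(\phi):=a(\phi,\phi),
\]
defined on those functions of $H^1(\Om)$ that vanish on each plate with $\eta_i=\infty$. The phase space is $H\times L^2(\Om)$ in case (A). In case (B) it is $L^2(\Om)$, and
\[
 u=R\,S\theta,\qquad S\theta:=A^{-1}\PP(\theta e_3).
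\]
If $\eta_0=\eta_1=0$, the mean of $\theta$ is conserved and we fix it to be zero. With this convention, $a$ is always coercive on the admissible temperatures.

\bigskip

The next statement collects the energy balances. Relations of this kind underlie the heat transport bounds in \cite{OWWD} and \cite{Wi}.

\begin{proposition}\label{prop:energy} The semigroup generated by \eqref{RB}, \eqref{BC} is smooth and has a compact global attractor $\A$. We have \eqref{viscous}, as well as
\begin{align}\label{thermal}
 \big\langle\|\nabla T\|^2\big\rangle\leq2M\qquad\mbox{and}\qquad0\leq J\leq1+\eta.
\end{align}
\end{proposition}

\noindent\textbf{Proof.} Suppose first that $\eta<\infty$. Let $\zeta:=z-1$ if $\eta_0\leq\eta_1$, and $\zeta:=z$ otherwise. Then $\zeta$ lies in the domain of $a$ and $a(\zeta)=(1+\eta)|\Om|$. The temperature equation reads $\prt_t\theta+u\cdot\nabla(\theta-\zeta)=\Delta\theta$. Testing it with $\theta-\zeta$, we get
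\begin{align}\label{zeta}
 \frac{\dd}{\dd t}\|\theta-\zeta\|^2=-2a(\theta,\theta-\zeta)\leq(1+\eta)|\Om|-a(\theta).
\end{align}
By coercivity, $\theta$ enters a fixed ball of $L^2(\Om)$, uniformly for bounded sets of data. For $\eta=\infty$ the same conclusion follows from the maximum principle; see \cite{FMT}. In case (A), the identity
\begin{align}\label{kinetic}
 \frac{1}{2\sigma}\frac{\dd}{\dd t}\|u\|^2+\|\nabla u\|^2=R\,(u_d,\theta)
\end{align}
then gives an absorbing ball for $u$ too.

From here on, the construction of $\A$ is the usual one (see \cite{FMT}, \cite[Chapter III]{Te}, \cite{Wa}), in which the thermal boundary conditions enter only through $a$. Indeed, the products $u\otimes u$ and $u\theta$ are bounded in $L^2_{t,x}$ by the energy norms. This follows from Ladyzhenskaya's inequality in case (A), and from the boundedness of $S:L^2\to L^\infty$ in case (B). Hence solutions are global, unique and depend smoothly on the data. Parabolic smoothing makes the semigroup compact.

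Averaging \eqref{kinetic}, whose first term is absent in case (B), we obtain \eqref{viscous}. In the same way,
\[
 \frac12\frac{\dd}{\dd t}\|\theta\|^2+a(\theta)=(u_d,\theta)
\]
gives $\langle a(\theta)\rangle=J$. Thus $J\geq0$, and \eqref{zeta} yields $J\leq1+\eta$. Finally, $\|\nabla T\|^2\leq2|\Om|+2a(\theta)$. \qed

\subsection{Dimension and linearization}
We quote two general results. Let $\LL$ be the linearization of the system at a point of $\A$. Fix any equivalent Hilbert norm on the phase space and put
\[
 q_N:=\Big\langle\sup\sum_{j=1}^N(\LL\Phi_j,\Phi_j)_*\Big\rangle,
\]
where $(\cdot,\cdot)_*$ is the corresponding inner product and the supremum runs over orthonormal families in the domain of $\LL$. By the theorem of Constantin, Foias and Temam (see \cite{CFT1} or \cite[Chapter V]{Te}), $q_m<0$ implies
\[
 \dim_F\A\leq m\Big(1+\max_{N\leq m}\frac{(q_N)_+}{|q_m|}\Big).
\]
We use it in the following form.

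\begin{proposition}[\cite{CFT1}]\label{prop:trace} Let $\kappa_1,\kappa_2,\gamma>0$. If $q_N\leq\kappa_2-\kappa_1(N/|\Om|)^\gamma$ for all $N\in\N$, then
\[
 \dim_F\A\leq2+2|\Om|\,(2\kappa_2/\kappa_1)^{1/\gamma}.
\]
\end{proposition}

The second result holds because $\A$ contains the strong unstable manifold of every equilibrium. Hyperbolicity is not required.

\begin{proposition}[\cite{BV}]\label{prop:unstable} Suppose that the linearization at an equilibrium is self-adjoint, is bounded above and has compact resolvent. If it has $m$ positive eigenvalues, counted with multiplicity, then $\dim_H\A\geq m$.
\end{proposition}

\subsection{The spectral function and suborthonormal families}
In this subsection $B$ is either $A$, or the operator $1-\Delta$ on $L^2(\Om)$ with Neumann conditions. Let $\{w_i\}$ be an orthonormal basis of eigenfunctions of $B$, with eigenvalues $\lambda_i$. In both cases $\lambda_i\geq1$. The two lemmas below are standard. We prove them because their constants must not depend on $\Gamma$.

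\begin{lemma}\label{lem:spectral} For all $x\in\Om$ and $\lambda>0$ we have
\begin{align}\label{spectral}
 \sum_{\lambda_i\leq\lambda}|w_i(x)|^2\leq C\lambda^{d/2}.
\end{align}
\end{lemma}

\noindent\textbf{Proof.} We first check that
\begin{align}\label{H2}
 \|w\|_{H^2(\Om)}\leq C\|Bw\|.
\end{align}
In the Neumann case this is seen by Fourier series. For the Stokes operator, let $-\Delta w+\nabla p=f:=Aw$, and denote by $\nabla'$ the horizontal gradient. Testing with $w$ and with its horizontal Laplacian, we find
\[
 \|w\|_{H^1(\Om)}+\|\nabla\nabla'w\|\leq C\|f\|.
\]
For $l<d$, the function $g:=\prt_lp$ satisfies $g=f_l+\Delta w_l$ and $\nabla g=\prt_lf+\Delta\prt_lw$. On each unit cube $Q\subset\Om$, the inequality of Ne\v{c}as gives
\begin{align*}
 \|g\|_{L^2(Q)}&\leq C\big(\|g\|_{H^{-1}(Q)}+\|\nabla g\|_{H^{-1}(Q)}\big)\\
 &\leq C\big(\|f\|_{L^2(Q)}+\|\nabla w\|_{L^2(Q)}+\|\nabla\nabla'w\|_{L^2(Q)}\big).
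\end{align*}
Summing the squares over a cover of bounded overlap, we get $\|\nabla'p\|\leq C\|f\|$. The equation now controls $\prt_z^2w_l$ for $l<d$, and $\Div w=0$ controls $\prt_z^2w_d$. This proves \eqref{H2}.

Let $w$ belong to the span of the $w_i$ with $\lambda_i\leq\lambda$. Agmon's inequality on a unit cube containing $x$, together with \eqref{H2}, gives
\[
 |w(x)|\leq C\|w\|^{1-d/4}\|w\|_{H^2(\Om)}^{d/4}\leq C\lambda^{d/4}\|w\|.
\]
Applied to each component of $w(x)$, this is \eqref{spectral} by duality. \qed

\bigskip

Following \cite{GMT}, we call a finite family $\{f_j\}$ \emph{suborthonormal} if $\sum_j(f_j,f)^2\leq\|f\|^2$ for every $f$. The image of an orthonormal family under an orthogonal projection is suborthonormal. If $F$ vanishes at all but finitely many $\lambda_i$, then each component of $F(B)f_j(x)$ is the inner product of $f_j$ with a function independent of $j$. Therefore
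\begin{align}\label{Bessel}
 \sum_j|F(B)f_j(x)|^2\leq\sum_iF(\lambda_i)^2|w_i(x)|^2.
\end{align}
The next lemma is the Lieb-Thirring inequality \cite{LT}, and its proof is that of Rumin \cite{Ru}.

\begin{lemma}\label{lem:LT} If $\{f_j\}$ is suborthonormal and $\rho:=\sum_j|f_j|^2$, then
\begin{align}\label{LT}
 \int_\Om\rho^{1+2/d}~\dd x\leq C\sum_j\|B^{1/2}f_j\|^2.
\end{align}
\end{lemma}

\noindent\textbf{Proof.} Let $\Pi_\lambda$ be the spectral projection of $B$ on $[0,\lambda]$. By \eqref{spectral} and \eqref{Bessel}, $\sum_j|\Pi_\lambda f_j|^2\leq C\lambda^{d/2}$ in $\Om$. The triangle inequality in $\ell^2$ then gives
\begin{align*}
 \sum_j\|B^{1/2}f_j\|^2&=\int_0^\infty\sum_j\|f_j-\Pi_\lambda f_j\|^2~\dd\lambda\\
 &\geq\int_\Om\int_0^\infty\big(\rho^{1/2}-C\lambda^{d/4}\big)_+^2~\dd\lambda~\dd x
 =c\int_\Om\rho^{1+2/d}~\dd x.
\end{align*}
\qed

\section{Proof of the main result}

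Let $P_k$, $k\geq0$, be the spectral projection of the Stokes operator on $[2^k,2^{k+1})$. Given $\phi_1,\dots,\phi_N\in L^2(\Om)$ and $y_1,\dots,y_N\in H$, we use throughout this section the abbreviations $n:=N/|\Om|$ and
\[
 \rho:=\sum_j\phi_j^2,\qquad r_k:=\sum_j|P_ky_j|^2,\qquad
 b:=\sum_j\phi_jy_j,\qquad b_k:=\sum_j\phi_jP_ky_j.
\]
Since $b=\sum_kb_k$ in $L^1(\Om)$, we have
\begin{align}\label{CS}
 |b|\leq\sum_k|b_k|\qquad\mbox{and}\qquad|b_k|^2\leq\rho\,r_k\qquad\mbox{a.e. in }\Om.
\end{align}
The second inequality suffices for large $k$. For small $k$ we replace it by Lemma \ref{lem:block} below. A decomposition of this type goes back to Cwikel \cite{Cw}.

\subsection{The case of infinite Prandtl number}\label{sec:3d}
The first lemma holds for $d=2$ and $d=3$. Its right hand side contains no norm of $\rho$.

\begin{lemma}\label{lem:block} If $\{\phi_j\}$ is suborthonormal, then
\begin{align}\label{block}
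 \|b_k\|^2\leq C\,2^{kd/2}\int_\Om r_k~\dd x.
\end{align}
\end{lemma}

\noindent\textbf{Proof.} Let $w_i$, $i\in I_k$, be the Stokes eigenfunctions that span the range of $P_k$, and let $g\in L^2(\Om;\R^d)$. We apply the Cauchy-Schwarz inequality in the pair $(i,j)$, and then suborthonormality for each fixed $i$:
\begin{align*}
 (b_k,g)&=\sum_{i\in I_k}\sum_j(y_j,w_i)\,(\phi_j,w_i\cdot g)\\
 &\leq\Big(\sum_j\|P_ky_j\|^2\Big)^{1/2}\Big(\sum_{i\in I_k}\|w_i\cdot g\|^2\Big)^{1/2}.
\end{align*}
By \eqref{spectral}, the last sum is at most $C2^{kd/2}\|g\|^2$. \qed

\bigskip

We apply this to velocities that are determined by the temperatures.

\begin{proposition}\label{prop:3d} Let $d=3$, let $\phi_1,\dots,\phi_N$ be orthonormal, and let $y_j=S\phi_j$. Then
\begin{align}\label{bilinear 3d}
 \|b\|\leq C\,|\Om|^{1/2}\,n^{1/3}.
\end{align}
\end{proposition}

\noindent\textbf{Proof.} The family $\{\PP(\phi_je_3)\}$ is suborthonormal in $H$. Hence \eqref{Bessel} and \eqref{spectral} give
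\[
 r_k\leq\sum_{i\in I_k}\lambda_i^{-2}|w_i|^2\leq C\,2^{-k/2}.
\]
Inserted in \eqref{block}, this yields $\|b_k\|^2\leq C|\Om|2^k$. Inserted in \eqref{CS}, it yields $\|b_k\|^2\leq CN2^{-k/2}$, because $\int_\Om\rho~\dd x=N$. Consequently,
\[
 \|b\|\leq C|\Om|^{1/2}\sum_k\min\big\{2^{k/2},\,n^{1/2}2^{-k/4}\big\}.
\]
Splitting the sum at $2^k=n^{2/3}$, we are left with two geometric series, each bounded by $Cn^{1/3}$. \qed

\bigskip

\noindent\textbf{Proof of \eqref{key 3d}.} In case (B) the linearized operator is
\[
 \LL\phi=\Delta\phi-u\cdot\nabla\phi-R\,S\phi\cdot\nabla T.
\]
Let $\phi_1,\dots,\phi_N$ be an orthonormal family in its domain, and put $y_j=S\phi_j$. The transport term is antisymmetric, so
\begin{align}\label{trace 3d}
 \sum_j(\LL\phi_j,\phi_j)=-\sum_ja(\phi_j)-R\,(b,\nabla T).
\end{align}
Lemma \ref{lem:LT} and H\"older's inequality imply
\[
 N+\sum_ja(\phi_j)\geq c\int_\Om\rho^{5/3}~\dd x\geq c\,|\Om|\,n^{5/3}.
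\]
We estimate the last term of \eqref{trace 3d} by \eqref{bilinear 3d} and average in time. Since $\langle|\Om|^{1/2}\|\nabla T\|\rangle\leq(2M)^{1/2}$ by \eqref{thermal}, we arrive at
\[
 q_N\leq-c\,n^{5/3}+n+CRM^{1/2}n^{1/3}\leq-\frac c2\,n^{5/3}+C\big(RM^{1/2}\big)^{5/4}.
\]
The second step uses Young's inequality and $RM^{1/2}\geq1$. Proposition \ref{prop:trace} with $\gamma=5/3$ gives \eqref{key 3d}. \qed

\subsection{The planar case}\label{sec:2d}
At finite Prandtl number the $y_j$ are no longer determined by the $\phi_j$, and they dissipate at a different rate. Proposition \ref{prop:3d} is replaced by the following estimate. Its logarithm has the same origin as the one in the Brezis-Gallouet inequality \cite{BG}.

\begin{proposition}\label{prop:2d} Let $d=2$, and let $\{\phi_j\}\subset H^1(\Om)$ and $\{y_j\}\subset H\cap H_0^1(\Om;\R^2)$ be suborthonormal. Then for every $\sigma>0$,
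\begin{align}\label{bilinear 2d}
 \|b\|^2\leq C\,\frac{\log(2+\sigma)}{\sigma}\,E,\qquad
 E:=\sum_j\Big(\|\phi_j\|_{H^1(\Om)}^2+\sigma\|\nabla y_j\|^2\Big).
\end{align}
\end{proposition}

\noindent\textbf{Proof.} We fix $x\in\Om$ and divide the indices $k$ into three groups, according to the size of $\rho=\rho(x)$. By \eqref{Bessel} and \eqref{spectral} we have $r_k\leq C2^k$, so \eqref{CS} gives
\[
 \Big(\sum_{2^k\leq\rho/\sigma}|b_k|\Big)^2\leq C\rho\Big(\sum_{2^k\leq\rho/\sigma}2^{k/2}\Big)^2\leq\frac{C\rho^2}{\sigma}.
\]
For the high frequencies, \eqref{CS} and the Cauchy-Schwarz inequality give
\[
 \Big(\sum_{2^k>\rho}|b_k|\Big)^2\leq\Big(\sum_{2^k>\rho}2^{-k}\rho\Big)\sum_k2^kr_k\leq2\sum_k2^kr_k.
\]
At most $C\log(2+\sigma)$ indices remain, whence
\[
 \Big(\sum_{\rho/\sigma<2^k\leq\rho}|b_k|\Big)^2\leq C\log(2+\sigma)\sum_k|b_k|^2.
\]
We add these three bounds and integrate over $\Om$, using \eqref{block} for the last one. The result is
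\[
 \|b\|^2\leq\frac C\sigma\|\rho\|^2+C\log(2+\sigma)\sum_k2^k\int_\Om r_k~\dd x.
\]
Here $\|\rho\|^2\leq CE$ by \eqref{LT}, and the final sum is at most $\sum_j\|\nabla y_j\|^2\leq E/\sigma$. \qed

\bigskip

\noindent\textbf{Proof of \eqref{key 2d}.} In case (A) the linearized operator is
\[
 \LL\binom{v}{\phi}=\binom{-\sigma Av+\sigma R\,\PP(\phi e_2)-\PP(u\cdot\nabla v+v\cdot\nabla u)}{\Delta\phi-u\cdot\nabla\phi-v\cdot\nabla T}.
\]
We give the phase space the norm
\[
 \|(v,\phi)\|_*^2:=\alpha\|v\|^2+\|\phi\|^2,\qquad\alpha:=\frac{M^{1/2}}{\sigma R}.
\]
Let $\Phi_j=(v_j,\phi_j)$, $j=1,\dots,N$, be an orthonormal family in the domain of $\LL$. Put $y_j:=\alpha^{1/2}v_j$ and $r:=\sum_j|y_j|^2$. Then $\{y_j\}$ and $\{\phi_j\}$ are both suborthonormal, and
\begin{align}\nonumber
 \sum_j(\LL\Phi_j,\Phi_j)_*
 &=-\sum_j\Big(a(\phi_j)+\sigma\|\nabla y_j\|^2+(y_j\cdot\nabla u,y_j)\Big)+(b,g)\\ \label{trace 2d}
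 &\leq-E+N+\|\nabla u\|\,\|r\|+\|g\|\,\|b\|,
\end{align}
where $g:=\sigma R\alpha^{1/2}e_2-\alpha^{-1/2}\nabla T$. By \eqref{thermal} and the choice of $\alpha$,
\begin{align}\label{g}
 \big\langle\|g\|^2\big\rangle\leq2\sigma^2R^2\alpha+4M/\alpha=6\,\sigma RM^{1/2}.
\end{align}
Lemma \ref{lem:LT} gives $\|r\|^2\leq CE/\sigma$. Using this, \eqref{bilinear 2d} and Young's inequality in \eqref{trace 2d}, we get
\begin{align}\label{trace 2d bis}
 \sum_j(\LL\Phi_j,\Phi_j)_*\leq-\frac E2+N+\frac C\sigma\Big(\|\nabla u\|^2+\log(2+\sigma)\|g\|^2\Big).
\end{align}
To bound $E$ from below, set $\sigma_0:=\min\{1,\sigma\}$ and note that
\[
 N^2=\Big(\int_\Om(\rho+r)~\dd x\Big)^2\leq2|\Om|\big(\|\rho\|^2+\|r\|^2\big)\leq C\,|\Om|\,E/\sigma_0.
\]
We now average \eqref{trace 2d bis} in time, with the help of \eqref{viscous} and \eqref{g}. Writing
\[
 K:=R\big(M^{1/2}\log(2+\sigma)+M/\sigma\big),
\]
we obtain
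\[
 q_N\leq-c\,\sigma_0n^2+n+CK\leq-\frac c2\,\sigma_0n^2+CK.
\]
The second step uses Young's inequality and $1/\sigma_0\leq CK$. Proposition \ref{prop:trace} with $\gamma=2$ gives $\dim_F\A\leq C|\Om|(K/\sigma_0)^{1/2}$, which is \eqref{key 2d}. \qed

\subsection{Proof of Theorem \ref{main}}

\noindent\textbf{The upper bound in \eqref{sharp}:} If $\eta<\infty$, then $M\leq2+\eta$ by \eqref{thermal}. It suffices to insert this in \eqref{key 3d} and \eqref{key 2d}.

\medskip

\noindent\textbf{Proof of \eqref{perfect}:} Let $\eta=\infty$, so that $0\leq T\leq1$ on $\A$. The Nusselt number ${\rm Nu}$ of a solution is one plus the upper long time average of $(u_d,\theta)/|\Om|$. For large $R$, and uniformly in $\Gamma$, it is known that
\[
 {\rm Nu}\leq CR^{1/2}\quad\mbox{in case (A)},\qquad
 {\rm Nu}\leq C(R\log\log R)^{1/3}\quad\mbox{in case (B)};
\]
see \cite{DC} and \cite{OS}, respectively. The functional $(u_d,\theta)/|\Om|$ is continuous on the compact set $\A$. The Krylov-Bogolyubov procedure therefore yields an invariant probability measure under which its mean is $J$. By Birkhoff's theorem, some trajectory in $\A$ has ${\rm Nu}\geq1+J=M$. Hence $M$ obeys the same two bounds, and \eqref{perfect} follows from \eqref{key 3d} and \eqref{key 2d}.

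\medskip

\noindent\textbf{The lower bound in \eqref{sharp}:} Here the Biot numbers are arbitrary. Let $\LL_0$ be the linearization at the state of rest $u=0$, $\theta=0$. In case (A) it is self-adjoint for the norm whose square is $\|v\|^2/(\sigma R)+\|\phi\|^2$, and its quadratic form is
\[
 \mathcal{Q}(v,\phi):=2(v_d,\phi)-R^{-1}\|\nabla v\|^2-a(\phi).
\]
In case (B) it is self-adjoint in $L^2(\Om)$, with quadratic form
\[
 R\,(S\phi,\phi e_3)-a(\phi)=\max_{v\in H\cap H_0^1}\mathcal{Q}(v,\phi).
\]
In both cases $\LL_0$ is bounded above and has compact resolvent.

Fix a divergence free field $V\in C_c^\infty\big((0,1)^d;\R^d\big)$ with $\int V_d^2~\dd x=1$, and let $\mu:=\int|\nabla V|^2~\dd x$. Observe that $\int V_d~\dd x=0$. For $0<h\leq1$, the layer contains at least $|\Om|(2h)^{-d}$ disjoint cubes $Q=x_Q+(0,h)^d$. To each of them we attach the pair
\begin{align}\label{cells}
 v_Q(x):=\frac{Rh^2}{\mu}\,V\Big(\frac{x-x_Q}{h}\Big),\qquad\phi_Q(x):=V_d\Big(\frac{x-x_Q}{h}\Big).
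\end{align}
These pairs are admissible for all Biot numbers. A change of variables shows that
\begin{align}\label{positive}
 \mathcal{Q}(v_Q,\phi_Q)\geq h^d\Big(\frac{Rh^2}{\mu}-\frac{\mu}{h^2}\Big)\geq h^d\,\frac{Rh^2}{2\mu},
 \qquad\mbox{provided }h\geq h_0:=\Big(\frac{2\mu^2}{R}\Big)^{1/4}.
\end{align}
We take $R_0\geq2\mu^2$, so that $h_0\leq1$, and choose $h=h_0$. The supports being disjoint, $\mathcal{Q}$ is positive definite on the span of the pairs \eqref{cells}. In case (B), it follows that the form of $\LL_0$ is positive definite on the span of the $\phi_Q$. By the min-max principle, $\LL_0$ has in both cases at least
\[
 |\Om|\,(2h_0)^{-d}\geq c\,|\Om|\,R^{d/4}
\]
positive eigenvalues. Proposition \ref{prop:unstable} completes the proof. \qed

\begin{remark} For $\sigma\leq R$, the logarithm in \eqref{key 2d} cannot be removed by an argument based on contraction of volumes. Let $d=2$ and $C\leq\sigma\leq R$. If $h_0\leq h\leq(\sigma/R)^{1/4}$, each pair \eqref{cells} has squared norm at most $Ch^2$. By \eqref{positive}, at least $c|\Om|h^{-2}$ eigenvalues of $\LL_0$ then exceed $cRh^2$. Integrating this bound for the counting function, we see that the positive eigenvalues add up to at least $c|\Om|R\log\sigma$. On the other hand, the pairs $(0,\phi_Q)$ show that the $j$-th largest eigenvalue is at least $-C(1+j/|\Om|)$. Thus the linearized flow at the state of rest expands some $N$-dimensional volume for every $N\leq c|\Om|(R\log\sigma)^{1/2}$. We do not know whether this logarithm is present in $\dim_F\A$ itself.
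\end{remark}

\end{document}
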